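# A short proof that absolute Gromov–Witten theory determines relative Gromov–Witten theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maulik and Pandharipande proved that the descendent Gromov–Witten theory of a smooth pair $(V,W)$ is effectively determined, in all genera, by the absolute theories of $V$ and $W$. The hard step is their Leray–Hirsch theorem for $\mathbb P^1$-bundles. We give a short proof of both results. The rubber integrals in the localization formula never have to be computed: it is enough to know that they involve only negative powers of the equivariant parameter. The proof gives a single formula for the generating series of relative invariants.

## 1. Introduction

Varieties are nonsingular, complex and projective, and cohomology is rational. The *theory* of a variety or pair means all of its descendent invariants, in all genera and curve classes, with arbitrary insertions and relative conditions. Odd classes are allowed.

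**Theorem A** ([MP, Theorem 2]). *Let $\iota:W\hookrightarrow V$ be a nonsingular divisor. The relative theory of $(V,W)$ can be uniquely and effectively reconstructed from the absolute theories of $V$ and $W$ and the restriction map $\iota^*:H^*(V)\to H^*(W)$.*

**Theorem B** ([MP, Theorem 1]). *Let $L$ be a line bundle on $X$, and let $D_0,D_\infty$ be the two standard sections of $Y=\mathbb P(L\oplus\mathcal O_X)$. The theories of $Y$, $(Y,D_0)$, $(Y,D_\infty)$ and $(Y,D_0\cup D_\infty)$ can be uniquely and effectively reconstructed from the theory of $X$ and the class $c_1(L)$.*

By Poincaré duality, $\iota^*$ determines $\iota_*$. It therefore determines the class $c_1(N)=\iota^*\iota_*1$ of the normal bundle $N$ of $W$. If curve classes differing by torsion are to be distinguished, the map $\iota_*$ on integral curve classes is understood to be part of the data.

### Previous proofs

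Maulik and Pandharipande prove Theorem B first. Their proof uses:

- fibre-class invariants of all genera, taken from the solution of the equivariant relative theory of $\mathbb P^1$ [FP1, FP2, OP];
- a rubber calculus, consisting of rigidification and of dilaton, divisor and topological recursion relations;
- three families of relations between the one-divisor and two-divisor theories of $Y$;
- an induction over a seven-level ordering of "distinguished" invariants.

They deduce Theorem A by showing that the degeneration formula is triangular for a second, five-level ordering.

This last step was extended to symplectic blow-ups by Hu, Li and Ruan [HLR]. Guo, Wu and You [GWY, §2] recently put it in a compact operator form, relying on [MP, Theorem 1] to determine the invariants of the $\mathbb P^1$-bundle. Janda, Pandharipande, Pixton and Zvonkine [JPPZ] compute rubber classes by orbifold methods. Maulik and Ranganathan [MR, Theorem E] extend Theorem A to cycles and to normal crossings pairs by logarithmic degeneration. These last two papers prove more than we do, with much heavier tools.

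### What is new

We prove Theorem A directly and obtain Theorem B from it. None of the four ingredients listed above is used.

Localization on the $\mathbb P^1$-bundle over $W$ gives an identity of operators
$$C=SH .$$
The *cap* $C$ records relative invariants of the bundle and is polynomial in the equivariant parameter $t$. The *vertex* $H$ is known from the theory of $W$. The *rubber operator* $S$ is unknown, but has the form $1+O(1/t)$.

To trade a relative condition $\eta$ for descendents of $V$, we need a polynomial solution $a$ of $Ca=\eta$. Our observation is that, for polynomial $a$,
$$Ha=\eta+O(1/t)\quad\Longrightarrow\quad Ca=\eta .$$
The equation on the left involves only known quantities. A genus-zero dimension count shows that it has a unique solution. To my knowledge, this way of eliminating the rubber and the resulting formula (Theorem C in §5) are new.

Several ingredients are borrowed. The factorization $C=SH$ is familiar from capped localization [MOOP]. The vanishing of negative powers of $t$ is a standard source of relations; see [FP2, GV, Fan]. The implication above is modelled on the uniqueness of Birkhoff factorization, as used in genus-zero mirror symmetry [CG]. Replacing tangency conditions by descendents is the idea of [MP]. Lemma 4(b), proved here in full, is a form of their triangularity that needs only one integer, the number of parts $(1,1)$. This number also enters the ordering in [GWY].

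## 2. Foundational results used

Until §6, $W$ is connected. Let $\pi:Y=\mathbb P(N\oplus\mathcal O_W)\to W$. Let $Z$ be the section with normal bundle $N$, and $D$ the section with normal bundle $N^{-1}$. Then $[Z]-[D]=\pi^*c_1(N)$. Let $\mathbb C^*$ scale $N$ with weight $t$, and put
$$w=t+c_1(N).$$
The equivariant class $[Z]$ restricts to $w$ on $Z$ and to $0$ on $D$.

Contact points of relative maps are labelled. The genus of a possibly disconnected curve is $g=1-\chi(\mathcal O)$.

The degeneration and localization formulas use the same *gluing sum*. One sums over $\ell\ge0$, over ordered tuples $(d_1,\dots,d_\ell)$ of positive integers, and over all distributions of genus, curve class and markings between two pieces. The pieces are matched at $\ell$ contact points of orders $d_i$, using the diagonal of $W^\ell$. Each term has coefficient $d_1\cdots d_\ell/\ell!$, and the genera satisfy
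$$g-1=(g'-1)+(g''-1)+\ell. \tag{1}$$

We use four standard results.

**(F1) Relative invariants** [Li]. The space of connected genus $g$ relative maps to $(V,W)$ of class $\beta$, with $m$ interior markings and $\ell$ contact points, is proper. Its virtual dimension is
$$(1-g)(\dim V-3)+(c_1(V)-[W])\cdot\beta+m+\ell .$$
Invariants with disconnected domain are products of connected invariants ([AF, §4]; see [AMW] for the comparison with Li's invariants).

**(F2) Degeneration** [Li, AF]. For the family $\mathrm{Bl}_{W\times0}(V\times\mathbb A^1)$, an invariant of $V$ of class $\beta$ is the gluing sum of invariants of $(V,W)$ and $(Y,D)$. Their classes $\beta'$ and $\alpha$ satisfy $\beta=\beta'+\iota_*\pi_*\alpha$. Insertions are lifted to the family and then restricted to the two components. The formula also holds if $V$ is taken relative to a further nonsingular divisor $W'$ disjoint from $W$, with fixed conditions along $W'$. (This standard form is also used in [MP, §1.4].)

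**(F3) Localization** [GP; GV, §3]. A fixed locus in the space of relative maps to $(Y,D)$ is *simple* if the target is unexpanded. It contributes $[\,\cdot\,]^{\rm vir}/e(N^{\rm vir})$, computed as for ordinary stable maps. The equivariant virtual class is the sum of the simple contributions and a gluing sum. In the latter, one piece is a simple contribution and the other is
$$\frac{[\overline M^{\sim}]^{\rm vir}}{-t-\Psi}.$$
Here $\overline M^\sim$ is a space of stable maps to rubber over $D$, and $\Psi$ is the cotangent class of the target at the glued end. The torus acts trivially on $\overline M^\sim$ and on the cotangent lines at its markings. Domains may be disconnected.

**(F4) Twisted invariants** [CG, Theorem 1], extending [FP1]. Let $\rho$ and $f$ be the universal curve and map over $\overline M_{g,m}(W,b)$. Descendent integrals against
$$[\overline M_{g,m}(W,b)]^{\rm vir}\big/\,e_{\mathbb C^*}(R\rho_*f^*N)$$
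are Laurent polynomials in $t$. By Grothendieck–Riemann–Roch, they are effectively computable from the theory of $W$ and $c_1(N)$.

## 3. The three operators

### Relative conditions and insertions

Let $F$ be the free graded-commutative algebra on symbols $p_k(\delta)$, for $k\ge1$ and $\delta\in H^*(W)$. The symbol is linear in $\delta$ and has the parity of $\delta$. A monomial $\eta=\prod p_{d_i}(\delta_i)$ is a relative condition: it prescribes contact orders $d_i$ and classes $\delta_i$ at the contact points. Its *size* is $|\eta|=\sum d_i$. The part of $F$ of a given size is finite-dimensional. All signs follow the Koszul rule.

Fix a homogeneous basis of $H^*(W)$ containing $1$. It gives a monomial basis of $F$. Write a basis monomial as
$$\nu=p_1(1)^r\,p_{k_1}(\delta_1)\cdots p_{k_m}(\delta_m),\qquad (k_j,\delta_j)\ne(1,1), \tag{2}$$
and associate to it the insertion
$$\theta_\nu=\prod_{j=1}^m\tau_{k_j-1}(\iota_*\delta_j).$$

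Fix also the insertions $\tau_{s_1}(\gamma_1),\dots,\tau_{s_n}(\gamma_n)$ of the relative invariants that we want to compute. Take variables $x_i$ of the same parity as $\gamma_i$, with $x_i^2=0$. For $I\subset\{1,\dots,n\}$ put
$$\omega_I=\prod_{i\in I}x_i\,\tau_{s_i}(\gamma_i).$$
On $Y$, the symbols $\theta_\nu$ and $\omega_I$ denote the same products with $\iota_*\delta_j$ replaced by $[Z]\,\pi^*\delta_j$ and $\gamma_i$ replaced by $\pi^*\iota^*\gamma_i$.

### Coefficients

Let $\deg$ denote degree with respect to an ample divisor on $V$. Let $\Lambda$ be the ring of formal series over $\mathbb Q$ in the monomials
$$u^eq^\beta x_I,\qquad \beta\in H_2(V,\mathbb Z)\text{ effective or zero},\quad e\ge-\deg\beta .$$
Give such a monomial the *weight* $e+2\deg\beta+|I|$. Weights are additive and nonnegative. There are finitely many monomials of each weight, and only $1$ has weight zero.

Let $\mathcal L$ be the space of formal series in these monomials with coefficients in $F[t,t^{-1}]$. Let $\mathcal P\subset\mathcal L$ consist of the series with coefficients in $F[t]$. We write $O(1/t)$ for a series with coefficients in $t^{-1}F[t^{-1}]$. The projection $[\ \cdot\ ]_+:\mathcal L\to\mathcal P$ discards negative powers of $t$.

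In the series below, **domains may be disconnected, but the map is nonconstant on every connected component**. This is indicated by $\bullet$. A glued map has this property exactly when both pieces do. The empty curve is allowed, except in rubber, and contributes $1$. Constant maps are treated in §6.

Define $\Lambda$-linear functionals by their values on basis monomials:
$$\mathsf{Abs}(\nu)=\sum_{\substack{I,g,\beta\\ W\cdot\beta=|\nu|}}u^{g-1}q^\beta\,\langle\omega_I\,\theta_\nu\rangle^{\bullet\,V}_{g,\beta},\qquad
\mathsf{Rel}(\eta)=\sum_{\substack{I,g,\beta\\ W\cdot\beta=|\eta|}}u^{g-1}q^\beta\,\langle\omega_I\,|\,\eta\rangle^{\bullet\,V/W}_{g,\beta}.$$

### Cap, vertex and rubber

Let $\xi$ be a class on a space of maps with contact points of orders $\mathbf d=(d_1,\dots,d_\ell)$. Push it forward by evaluation at these points, and write the result as $\sum\epsilon_1\otimes\cdots\otimes\epsilon_\ell$ in the cohomology of $W^\ell$. Define
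$$\operatorname{out}(\xi)=\frac{d_1\cdots d_\ell}{\ell!}\sum p_{d_1}(\epsilon_1)\cdots p_{d_\ell}(\epsilon_\ell),$$
linearly in $t^{\pm1}$ and the $x_i$. Forming a gluing sum then means using the output of one piece as the relative condition on the other.

The **cap** is
$$C\nu=\sum u^{g-1+\ell}q^{\iota_*b}\ \operatorname{out}\Big(\omega_I\,\theta_\nu\cap\big[\overline M^{\bullet}_{g}(Y/D,\alpha,\mathbf d)\big]^{\rm vir}\Big), \tag{3}$$
computed equivariantly. The sum is over $I$, $g$, $\mathbf d$ and the classes $\alpha$ with $Z\cdot\alpha=|\nu|$. We write $b=\pi_*\alpha$, so that $\sum d_i=|\nu|-c_1(N)\cdot b$.

The **vertex** $H\nu$ is the contribution of the simple fixed loci to (3).

The **rubber operator** is
$$S\eta=\eta+\sum u^{g-1+\ell}q^{\iota_*b}\ \operatorname{out}\Big(\frac{\omega_I\ \mathrm{ev}^*\eta}{-t-\Psi}\cap\big[\overline M^{\bullet\sim}\big]^{\rm vir}\Big).$$
This sum is over $I$ and over rubber spaces of genus $g$ whose class projects to $b$ in $W$. The condition $\eta$ is imposed at the glued end. The output is taken at the $\ell$ contact points of the other end.

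These are well-defined elements of $\mathcal L$. Indeed, the exponent of $u$ is the sum of $g_c-1+\ell_c$ over connected components. A summand is negative only when $g_c=\ell_c=0$. It is then $-1$, and the component, being nonconstant without contact points, has nonzero class in $W$. So the exponent is at least $-\deg\iota_*b$. For a fixed input and a fixed monomial, the contact orders, classes, number of components and genera range over a finite set. Similarly, $\mathsf{Abs}$ and $\mathsf{Rel}$ take values in $\Lambda$.

Extend $C,H,S$ to $\mathcal L$, linearly over $\Lambda$ and $t^{\pm1}$. We then have
$$C(\mathcal P)\subset\mathcal P,\qquad\qquad S\eta=\eta+O(1/t)\quad(\eta\in F). \tag{4}$$
The first statement holds because (3) is a proper equivariant push-forward to $D^\ell$, whose equivariant cohomology is $H^*(W^\ell)[t]$. The second holds because $t$ enters $S$ only through $1/(-t-\Psi)$.

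**Lemma 1.** $\mathsf{Abs}=\mathsf{Rel}\circ C|_{t=0}$.

*Proof.* Apply (F2). Lift $\gamma_i$ by pull-back from $V$. The lift restricts to $\gamma_i$ on $V$ and to $\pi^*\iota^*\gamma_i$ on $Y$. Lift $\iota_*\delta_j$ by push-forward from the strict transform of $W\times\mathbb A^1$. This lift restricts to $0$ on $V$ and to $[Z]\pi^*\delta_j$ on $Y$.

So all of $\theta_\nu$ goes to $Y$, while the variables $x_i$ account for the distributions of the other markings. For each splitting of $\beta$,
$$W\cdot\beta=D\cdot\alpha+c_1(N)\cdot b=Z\cdot\alpha .$$
Thus the conditions on curve classes in $\mathsf{Abs}$ and in (3) agree. The powers of $u$ agree by (1). ∎

**Lemma 2.** $C=SH$.

*Proof.* Apply (F3) to (3). Since $[Z]|_D=0$, only loci with all markings of $\theta_\nu$ on the unexpanded piece contribute. The rubber maps into $D$, which is disjoint from $Z$. So the unexpanded piece still has intersection number $|\nu|$ with $Z$, and it is counted by $H\nu$. The simple loci give $H\nu$, and by (1) the gluing sum gives $(S-1)H\nu$. ∎

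**Lemma 3.** *$H$ is effectively computable from the theory of $W$, the class $c_1(N)$ and the classes $\iota^*\gamma_i$.*

*Proof.* This is the usual vertex computation of [GP]. Simple contributions are products over connected components. A connected simple fixed map consists of a map to $Z\cong W$, carrying the $m$ interior markings, and $\ell$ *edges*. An edge of degree $d$ is a cover of a fibre, totally ramified over $Z$ and $D$. Its automorphisms and moving deformations contribute
$$E(d)=\frac1d\prod_{j=1}^d\Big(\frac{jw}{d}\Big)^{-1}=\frac{d^{d-1}}{d!\,w^d}.$$

In the insertions, $[Z]$ becomes $w$. If the map to $Z$ is stable, the insertions are capped with
$$\prod_{i=1}^\ell\frac{\mathrm{ev}_i^*\big(wE(d_i)\big)}{\mathrm{ev}_i^*w/d_i-\psi_i}\ \cap\ \frac{[\overline M_{g,m+\ell}(W,b)]^{\rm vir}}{e_{\mathbb C^*}(R\rho_*f^*N)} .$$
The push-forward to $W^\ell$ is computable by (F4) and Poincaré duality.

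There are three unstable cases, all with $g=0$ and $b=0$:

- $(m,\ell)=(0,1)$ contributes $E(d)\,w/d$;
- $(m,\ell)=(1,1)$ contributes $E(d)$ times the insertion evaluated at $\psi=-w/d$;
- $(m,\ell)=(0,2)$ contributes the diagonal push-forward of $E(d_1)E(d_2)\,d_1d_2/(d_1+d_2)$. ∎

## 4. The weight-zero terms

Let $C_0,H_0,S_0$ be the weight-zero parts of the three operators. They act on $F[t,t^{-1}]$, preserve size, and satisfy $C_0=S_0H_0$. Define a *degree* on $F[t,t^{-1}]$ by giving $t$ degree $1$ and $p_k(\delta)$ degree $k-1+\tfrac12\deg_{\mathbb R}\delta$.

**Lemma 4.**

(a) *$H_0$ preserves degree.*

(b) *For $\nu$ as in (2),*
$$C_0\nu\,\big|_{t=0}\ \equiv\ \frac{\nu}{r!\,\prod_j(k_j-1)!}\pmod{p_1(1)^{r+1}} .$$
*Consequently $C_0$ is injective on $F[t]$.*

*Proof.* In weight zero we have $I=\emptyset$, $b=0$ and $g-1+\ell=0$. Every connected component lies in a fibre and has a contact point. Hence every component has genus $0$ and exactly one contact point.

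Consider a component with contact order $d$ that carries the markings $j\in J$ of $\theta_\nu$. All of its evaluation maps have the same projection to $W$. By the projection formula it contributes a factor
$$d\cdot p_d\Big(c\prod_{j\in J}\delta_j\Big),$$
where $c$ is the push-forward to $W$ of $\prod_{j\in J}\tau_{k_j-1}([Z])$. The virtual dimension is $\dim W+d-1+|J|$, so $c$ has complex degree
$$\sum_{j\in J}(k_j-1)-(d-1). \tag{5}$$
This description applies to $C_0|_{t=0}$ by (F1), with $c\in H^*(W)$. It also applies to $H_0$, with $c\in H^*(W)[t,t^{-1}]$, because the localization formula is homogeneous. Since $p_1(1)$ has degree $0$, part (a) follows.

For (b), the class $c\in H^*(W)$ vanishes unless (5) is nonnegative. There are two cases.

- If $J=\emptyset$, then $d=1$. The moduli space is $W$, and the factor is $p_1(1)$.
- If $J\neq\emptyset$, then $d\le\sum_{j\in J}k_j-(|J|-1)$.

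The contact orders add up to $|\nu|=r+\sum_jk_j$. So there are at least $r$ unmarked components. Terms with more than $r$ are divisible by $p_1(1)^{r+1}$. There are exactly $r$ only if each marking $j$ is alone on a component with $d=k_j$. This configuration has $\ell!/r!$ labellings of its contact points. To obtain the congruence, it remains to check that $c=1/d!$ for the single insertion $\tau_{d-1}([Z])$.

This value is well known [OP]. Here is a direct check using Gathmann's tangency class [Ga]. By (5), $[Z]\psi^i$ pushes forward to zero for $i<d-1$, also equivariantly. Hence $(d-1)!\,c$ is the push-forward of
$$G=[Z]\prod_{i=1}^{d-1}(w+i\psi).$$
Localize. The marking must lie over $Z$. The rubber, if present, is connected, since there is only one contact point at its outer end. As the genus is $0$, each connected component of the unexpanded piece has just one edge. By stability, the marking is then the end point of an edge, of some degree $e\le d$, and $\psi=-w/e$.

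If $e<d$, the factor $i=e$ of $G$ vanishes. If $e=d$, any rubber would be a chain of unmarked, totally ramified cylinders, which is unstable. So only the simple locus contributes, and
$$(d-1)!\,c=E(d)\,w\prod_{i=1}^{d-1}\Big(w-\frac{iw}{d}\Big)=\frac1d .$$

The congruence shows that $C_0|_{t=0}$ is triangular with respect to $r$, with nonzero diagonal. It is therefore injective. A nonzero element of $F[t]$ killed by $C_0$ would have its lowest coefficient in $t$ killed by $C_0|_{t=0}$. So $C_0$ is injective too. ∎

## 5. The reconstruction formula

Define the $\Lambda$-linear operator
$$T:\mathcal P\to\mathcal P,\qquad Ta=[Ha]_+ .$$

**Theorem C.** *The operator $T$ is invertible. Its inverse is effectively computable from the theory of $W$, the class $c_1(N)$ and the classes $\iota^*\gamma_i$. For every relative condition $\eta\in F$,*
$$\boxed{\ \mathsf{Rel}(\eta)=\mathsf{Abs}\Big((T^{-1}\eta)\big|_{t=0}\Big).\ }$$

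*Proof.* Let $T_0a=[H_0a]_+$ be the weight-zero part of $T$. Suppose that $a\in F[t]$ and $T_0a=0$. Then $H_0a=O(1/t)$, so by (4)
$$C_0a=S_0H_0a=O(1/t).$$
But $C_0a$ is a polynomial in $t$. Hence $C_0a=0$, and $a=0$ by Lemma 4(b).

By Lemma 4(a), $T_0$ preserves the subspaces of $F[t]$ of given size and degree. These are finite-dimensional, so $T_0$ is a direct sum of invertible finite matrices. Since $T-T_0$ raises weight, $T$ is invertible, with
$$T^{-1}=\sum_{j\ge0}\big(-T_0^{-1}(T-T_0)\big)^j\,T_0^{-1}.$$
By Lemma 3, each coefficient of $T^{-1}\eta$ is obtained from the stated data by a finite computation.

Now put $a=T^{-1}\eta$, so that $Ha=\eta+O(1/t)$. By Lemma 2 and (4),
$$Ca=S\big(\eta+O(1/t)\big)=\eta+O(1/t).$$
Since $Ca\in\mathcal P$, we conclude that $Ca=\eta$. Set $t=0$ and apply Lemma 1 to get $\mathsf{Abs}(a|_{t=0})=\mathsf{Rel}(\eta)$. ∎

**Example.** Let $W$ be a point and write $p_k=p_k(1)$. Lemma 3 gives
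$$H_0(p_1^2)=\tfrac12p_1^2+t^{-1}p_2,\qquad H_0(p_2)=-t\,p_1^2-p_2 .$$
Hence $T_0^{-1}p_2=p_2+2t\,p_1^2$. Setting $t=0$ recovers the familiar fact that, to leading order, a simple tangency corresponds to the insertion $\tau_1(\mathrm{pt})$.

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** First let $W$ be connected. The functional $\mathsf{Abs}$ is given by the theory of $V$, and the insertions $\tau_{s_i}(\gamma_i)$ were arbitrary. So Theorem C computes all the invariants $\langle\ \cdot\mid\cdot\ \rangle^{\bullet\,V/W}_{g,\beta}$. For $\beta\ne0$, such an invariant equals the connected invariant plus a polynomial in connected invariants of smaller positive degree, by (F1). Induction on $\deg\beta$ gives all connected invariants with $\beta\neq0$.

For $\beta=0$ there are no contact points. For any product $\omega$ of descendents, (F2) gives the identity of connected invariants
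$$\langle\omega\rangle^{V/W}_{g,0}=\langle\omega\rangle^V_{g,0}-\langle\omega\rangle^{Y/D}_{g,0}.$$
By (F3), the equivariant version of the last term is a twisted invariant of $W$ plus a rubber term that is $O(1/t)$. So the last term is the $t^0$ coefficient of that twisted invariant, which is known by (F4).

Finally, let $W$ have components $W_1,\dots,W_k$. Apply the argument to $W_j$, taking $V$ relative to $W'=W_1\cup\dots\cup W_{j-1}$ as in (F2). A fixed condition along $W'$ is inserted in both $\mathsf{Abs}$ and $\mathsf{Rel}$, and the operators $C,H,S$ are unaffected. This computes the theory of $(V,W'\cup W_j)$ from those of $(V,W')$ and $W_j$. Induction on $j$ finishes the proof. ∎

**Proof of Theorem B.** We have $H^*(Y)=H^*(X)[z]/(z^2-c_1(L)z)$, where $z$ is the class of the section with normal bundle $L$. The class $z$ restricts to $c_1(L)$ on that section and to $0$ on the other. So the restriction maps to $D_0$ and $D_\infty$ are known.

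The absolute theory of $Y$ is given by ordinary virtual localization [GP]. Put $w=t+c_1(L)$, so that $z$ restricts equivariantly to $w$ and $0$. Each invariant is a finite sum over bipartite graphs whose vertices lie on the two sections. An edge of degree $d$ contributes the diagonal class of $X$ times
$$\frac{(-1)^d\,d^{2d-1}}{(d!)^2\,w^{2d}} .$$
A stable vertex contributes an invariant of $X$ twisted by $L^{\pm1}$ with weight $\pm t$, with a factor $\pm w/(\pm w/d-\psi)$ for each incident edge. An unstable vertex contributes a rational multiple of a power of $w$, times its insertion if it has one. All these terms are computable by (F4).

Now apply Theorem A to $V=Y$, with $W=D_0$, $D_\infty$ and $D_0\cup D_\infty$ in turn. Every component of $W$ is isomorphic to $X$, so this gives the three relative theories. ∎

As in [MP], the Mayer–Vietoris theorem [MP, Theorem 3] follows immediately from Theorem A and the degeneration formula. The proof of Theorem A uses only those invariants of $V$ whose insertions are descendents of the $\gamma_i$ and of classes in $\iota_*H^*(W)$. This is the refinement needed for hypersurface pairs in [MP, Corollary 1].

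## References

[AF] D. Abramovich, B. Fantechi, *Orbifold techniques in degeneration formulas*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 519–579.

[AMW] D. Abramovich, S. Marcus, J. Wise, *Comparison theorems for Gromov–Witten invariants of smooth pairs and of degenerations*, Ann. Inst. Fourier 64 (2014), 1611–1667.

[CG] T. Coates, A. Givental, *Quantum Riemann–Roch, Lefschetz and Serre*, Ann. of Math. 165 (2007), 15–53.

[Fan] H. Fan, *Chern classes and Gromov–Witten theory of projective bundles*, arXiv:1705.07421.

[FP1] C. Faber, R. Pandharipande, *Hodge integrals and Gromov–Witten theory*, Invent. Math. 139 (2000), 173–199.

[FP2] C. Faber, R. Pandharipande, *Relative maps and tautological classes*, J. Eur. Math. Soc. 7 (2005), 13–49.

[Ga] A. Gathmann, *Absolute and relative Gromov–Witten invariants of very ample hypersurfaces*, Duke Math. J. 115 (2002), 171–203.

[GP] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999), 487–518.

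[GV] T. Graber, R. Vakil, *Relative virtual localization and vanishing of tautological classes on moduli spaces of curves*, Duke Math. J. 130 (2005), 1–37.

[GWY] S. Guo, L. Wu, L. You, *Virasoro operators for relative Gromov–Witten theory*, arXiv:2611.30566.

[HLR] J. Hu, T.-J. Li, Y. Ruan, *Birational cobordism invariance of uniruled symplectic manifolds*, Invent. Math. 172 (2008), 231–275.

[JPPZ] F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, *Double ramification cycles with target varieties*, J. Topol. 13 (2020), 1725–1766.

[Li] J. Li, *A degeneration formula of GW-invariants*, J. Differential Geom. 60 (2002), 199–293.

[MOOP] D. Maulik, A. Oblomkov, A. Okounkov, R. Pandharipande, *Gromov–Witten/Donaldson–Thomas correspondence for toric 3-folds*, Invent. Math. 186 (2011), 435–479.

[MP] D. Maulik, R. Pandharipande, *A topological view of Gromov–Witten theory*, Topology 45 (2006), 887–918.

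[MR] D. Maulik, D. Ranganathan, *Gromov–Witten theory, degenerations, and the tautological ring*, arXiv:2510.04779.

[OP] A. Okounkov, R. Pandharipande, *Gromov–Witten theory, Hurwitz theory, and completed cycles* and *The equivariant Gromov–Witten theory of $\mathbb P^1$*, Ann. of Math. 163 (2006), 517–560 and 561–605.
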